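\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\s}{\mathfrak s}
\newcommand{\hs}{\hat{\mathfrak s}}
\newcommand{\LL}{\mathcal L}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fp}{\operatorname{f.p.}\!\int}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{\Large\bf Bihamiltonian systems and invariant metrics\\
for arbitrary Virasoro orbits}
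\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all polynomial Hamiltonians on the dual of the Virasoro algebra whose
Lie--Poisson flows are also Hamiltonian for the bracket frozen at a given
point. The point is arbitrary, and the Hamiltonians are not assumed to be local
or translation invariant. This completes the description of the generic case
given by Khesin and Misio\l ek. We also classify the invariant metrics with
bihamiltonian Euler equation on the Virasoro group and on its quotients by
finite-dimensional subgroups. Up to a diffeomorphism of the circle and a form
of rank at most two, each of them is $\int(\alpha v^2+\beta v_x^2)\,dx$.
Earlier converse results concerned differential inertia operators with
constant coefficients.

Finally, we determine which freezing points carry a positive definite energy,
and we show that the winding number of a hyperbolic or Jordan block orbit is
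recorded by a Fredholm index of the energy. This answers questions of Khesin
and Misio\l ek.
\end{abstract}

\section{Introduction}

A Lie--Poisson bracket is compatible with each of the constant brackets
obtained by freezing it at a point, and many integrable equations are
Hamiltonian for both members of such a pair. For the Virasoro algebra the known
examples fit into the family
\begin{equation}\label{eq:family}
\alpha(v_t+3vv_x)-\beta(v_{txx}+2v_xv_{xx}+vv_{xxx})+2\gamma v_x-av_{xxx}=0 .
\end{equation}
It contains the Korteweg--de Vries (KdV) equation for $\beta=0$, the
Camassa--Holm (CH) equation for $\alpha=\beta=1$, and the Hunter--Saxton (HS)
equation for $\alpha=\gamma=a=0$. The case $\alpha=0$ with $\gamma$ equal to
the mean of $v$ is the $\mu$HS equation. Each of them describes geodesics of an
invariant metric on the Virasoro group or on one of its quotients
\cite{ok,mi,km,klm}. In this paper we determine everything else that freezing
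can produce among polynomial Hamiltonians.

Our starting point is the work of Khesin and Misio\l ek \cite{km}. They
divided the coadjoint orbits of codimension 2 into three classes, disregarding
a discrete invariant, chose a constant freezing point in each class, and showed
that the Lenard scheme leads to KdV, CH and HS. They asked what happens on
orbits of higher codimension, and how the discrete invariant affects the
equations \cite[Introduction and Remark 6.5]{km}. They also asked which metrics
correspond to non-constant freezing points, and when these metrics are positive
definite \cite[Question 5.7]{km}. A footnote there reports that Zakharevich
expressed the corresponding quadratic form through Bloch solutions. We have not
seen that formula, and we do not claim the existence of such forms as new.

Later work addressed the converse problem for special metrics. Constantin and
Kolev \cite{ck} proved that the $H^k$ metric on $\mathrm{Diff}(S^1)$ is
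bihamiltonian for a modified Lie--Poisson structure only if $k=0$ or $1$.
Constantin, Kolev and Lenells \cite{ckl} obtained a similar result on the
Virasoro group. The most general statement we know is due to Kolev \cite{ko}:
on $\mathrm{Diff}(S^1)$, a differential inertia operator with constant
coefficients has this property only if it is $\alpha-\beta\partial_x^2$. The
nonlocal $\mu$HS metric of \cite{klm} lies outside this class of operators.

We remove the restrictions on the freezing point, on the inertia operator and
on the degree of the Hamiltonian. The main result, Theorem \ref{thm:main},
lists all polynomial bihamiltonian systems for every freezing point. In
particular, it proves that the Lenard scheme misses none of them. Theorem
\ref{thm:metric} shows that an arbitrary invertible inertia operator with
bihamiltonian Euler equation leads to \eqref{eq:family}, and that the same is
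true on homogeneous spaces. Theorem \ref{thm:pos} settles the questions on
positivity and on the discrete invariant. It shows that hyperbolic and Jordan
block orbits with nonzero winding number give quadratic systems that are not
conjugate to those of KdV, CH or HS.

Several tools are borrowed. Equation \eqref{eq:sect} below defines the
\emph{sectional operators} of the argument shift method. Their bihamiltonian
properties for arbitrary finite-dimensional Lie algebras were studied by
Bolsinov and Konyaev \cite{bk}, and that theory is the model for Section
\ref{sec:euler}. Continuing a Lenard chain by means of a vanishing theorem for
Poisson cohomology is a familiar device, see e.g.\ \cite{dms}. Here we apply it
to the linear bracket, in the direction of decreasing degree. The stabilizers
of Virasoro orbits are taken from \cite{kir,wit,bfp}.

The results are stated in Section \ref{sec:results}, and Section
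\ref{sec:stab} collects what we need about stabilizers. Sections
\ref{sec:lenard}, \ref{sec:euler} and \ref{sec:wind} contain the proofs of the
three theorems. The vanishing theorem is proved in the Appendix, independently
of the rest of the paper.

\section{Bihamiltonian systems for an arbitrary freezing point}
\label{sec:results}

Let $S^1=\R/2\pi\mathbb Z$. We identify vector fields on $S^1$ with functions,
and we write a prime for $\partial_x$. Integrals without limits are over $S^1$.

\begin{defn}
The \emph{Virasoro algebra} is $\g=C^\infty(S^1)\oplus\R$ with the bracket
$$[(v,b),(w,c)]=\Big(v'w-vw',\ \int vw'''\,dx\Big).$$
We put $z=(0,1)$ and abbreviate $(v,0)$ to $v$. The smooth dual $\g^*$ consists
of the pairs $m=(u,a)\in C^\infty(S^1)\oplus\R$, with
$\la m,(v,b)\ra=\int uv\,dx+ab$.
\end{defn}

Recall that $[\g,\g]=\g$. With the convention
$\la\ad^*_\eta m,\zeta\ra=\la m,[\eta,\zeta]\ra$ one has
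$$\ad^*_{(v,b)}m=(J_mv,0),\qquad J_m=2u\partial_x+u'-a\partial_x^3 .$$
Objects are called \emph{conjugate} if they are related by the adjoint or
coadjoint action of an orientation-preserving diffeomorphism. For $a\ne0$ let
$M(m)\in SL_2(\R)$ be the monodromy of Hill's equation $2a\psi''=u\psi$. Its
trace is invariant under the coadjoint action.

Fix a \emph{freezing point} $m_0=(u_0,a_0)\neq0$. The frozen bracket is given
by the skew-symmetric operator $P:\g\to\g^*$, $P\eta=\ad^*_\eta m_0$. We write
$$J_0=J_{m_0},\qquad \s=\ker J_0\subset C^\infty(S^1),\qquad
\hs=\ker P=\s\oplus\R z .$$

\begin{defn}
A \emph{polynomial} on $\g^*$ is a finite sum of functions $f(m,\dots,m)$,
where $f$ is a continuous multilinear form. It is a \emph{polynomial
Hamiltonian} if its differential at each point lies in $\g$, that is, if its
variational derivative in $u$ is a smooth function. A polynomial Hamiltonian
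$H$ is \emph{bihamiltonian} at $m_0$ if
\begin{equation}\label{eq:biham}
-\ad^*_{dH(m)}m=P\,dF(m)
\end{equation}
for some polynomial Hamiltonian $F$.
\end{defn}

\begin{defn}
The point $m_0$ is called
\begin{itemize}
\item \emph{regular} if $a_0\ne0$ and $M(m_0)\ne\pm1$, or if $a_0=0$ and $u_0$
has no zeros;
\item \emph{exceptional} if $a_0\neq0$ and $M(m_0)=\pm1$;
\item \emph{singular} if $a_0=0$ and $u_0$ has a zero.
\end{itemize}
\end{defn}

The regular points make up the orbits of codimension 2 considered in
\cite{km}. To each $m_0$ we attach a formal series $I=h_1+h_2+\cdots$, where
$h_j$ is homogeneous of degree $j$ in $m=(u,a)$.

If $a_0\ne0$, then $I$ is the Taylor series of
$\tr M(m_0+m)-\tr M(m_0)$. A regular point with $a_0=0$ is conjugate to a
constant point $(\alpha/2,0)$. There we take the KdV integrals
$$h_1=\int u\,dx,\qquad h_2=-\frac1{2\alpha}\int u^2dx,\qquad
h_3=\frac1{2\alpha^2}\int(u^3+au_x^2)\,dx,\quad\dots$$
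These are the integrals of differential polynomials which solve the classical
recursion $\alpha\,\partial_x(\delta h_{j+1}/\delta u)=-J_m(\delta h_j/\delta u)$,
see \cite{ggkm,mag}. At a singular point we set $I=0$. In all cases $I^0=1$.

\begin{thm}\label{thm:main}
Let $m_0\ne0$ be arbitrary. A polynomial Hamiltonian is bihamiltonian at $m_0$
if and only if it is a linear combination of homogeneous components of the
series $a^rI^s$, $r,s\ge0$.
\end{thm}

\begin{rem}
At a singular point only polynomials in $a$ remain, and they generate the zero
vector field. Every other point carries an infinite commutative hierarchy
(Proposition \ref{prop:indep}). At a regular point the homogeneous
bihamiltonian Hamiltonians of degree $d$ form a space of dimension
$1+d(d+1)/2$.

Suppose that \eqref{eq:biham} holds for smooth functions $H,F$ with smooth
$\g$-valued differentials near the origin. Then it holds for their Taylor terms
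of degrees $d$ and $d+1$, so the theorem describes the whole Taylor series of
$H$. Hamiltonians that are singular at the origin, such as $\int\sqrt u\,dx$,
are not considered here.
\end{rem}

We turn to metrics. Let $\kk\subset\g$ be a finite-dimensional subalgebra and
$L=\kk^\perp\subset\g^*$ its annihilator. The choice $\kk=0$ corresponds to the
Virasoro group, $\kk=\R z$ to $\mathrm{Diff}(S^1)$, and $\kk=\R\partial_x$ to
the configuration space of the HS equation.

\begin{defn}\label{def:euler}
An \emph{inertia operator} for $\g/\kk$ is a continuous symmetric operator
$A:\g\to\g^*$ with kernel $\kk$ and image $L$, whose quadratic form is
$\ad\kk$-invariant. Let $B:L\to\g$ be a continuous right inverse of $A$. The
\emph{Euler equation} is $m_t=-\ad^*_{Bm}m$ on $L$, taken modulo the action of
$\kk$ \cite[Section 4]{km}. It is \emph{bihamiltonian} at $m_0$ if
$\kk\subset\hs$, so that the frozen bracket descends to the quotient, and
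\begin{equation}\label{eq:bihom}
-\ad^*_{Bm+\kappa(m)}m=P\,dF(m),\qquad m\in L,
\end{equation}
for a smooth map $\kappa:L\to\kk$ and a function $F$ with smooth differential
$dF:L\to\g$.
\end{defn}

\begin{thm}\label{thm:metric}
The Euler equation of an inertia operator $A$ is bihamiltonian at some
$m_0\ne0$ if and only if the quadratic form of $A$ is conjugate to
\begin{equation}\label{eq:normal}
\la A(v,b),(v,b)\ra=\int(\alpha v^2+\beta v_x^2)\,dx+q\Big(\int v\,dx,\ b\Big),
\end{equation}
where $q$ is a quadratic form on $\R^2$ and $\alpha+\beta j^2\ne0$ for all
integers $j\geq1$. After this conjugation $m_0$ is proportional to
$(\alpha/2,\beta)$, and $\kk\subset\R\partial_x\oplus\R z$.
\end{thm}

For the form \eqref{eq:normal} the momentum is $u=\alpha v-\beta v_{xx}+\gamma$.
If $B$ is chosen to commute with rotations, then $\gamma$ is a linear function
of the conserved quantities $\int u\,dx$ and $a$. Hence every trajectory solves
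an equation \eqref{eq:family}. The theorem also shows that spaces such as
$\mathrm{Diff}(S^1)/PSL_2(\R)$ carry no metric of this kind.

A quadratic Hamiltonian $H=\frac12\la m,Bm\ra$, with $B:\g^*\to\g$ symmetric,
makes sense even when $B$ is not invertible. We call it \emph{nontrivial} if $B$
has infinite rank. For $a_0\neq0$ let $\lambda_1(m_0)$ be the lowest eigenvalue
of $-2\partial_x^2+u_0/a_0$ on antiperiodic functions,
$\varphi(x+2\pi)=-\varphi(x)$.

\begin{thm}\label{thm:pos}
Nontrivial quadratic bihamiltonian Hamiltonians exist exactly at the regular
points. Moreover:

1) There is a positive definite one if and only if either $a_0=0$ and $u_0$ has
no zeros, or $a_0\ne0$ and $\lambda_1(m_0)>0$.

2) Let $m_0$ be regular with $a_0\ne0$. Such a Hamiltonian is definite on
$\hs^\perp$, the cotangent space of the homogeneous space with isotropy algebra
$\hs$, if and only if $\lambda_1(m_0)\ge0$.

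3) The operator $B$ of such a Hamiltonian is Fredholm of index $-2n$, where
$2n$ is the number of zeros, with multiplicity, of a field spanning $\s$. It
determines $m_0$ up to a scalar factor.
\end{thm}

For hyperbolic and Jordan block monodromy, $n$ is the number of zeros per
period of a real Floquet solution. This is the winding number of the orbit.

\section{Stabilizers of the freezing points}\label{sec:stab}

The following facts are classical, see \cite{kir,wit} and
\cite[Section 3]{bfp}.

\begin{prop}\label{prop:stab}
1) If $m_0$ is regular, then $\s=\R\xi$ for some $\xi\ne0$, and
$\im P=\hs^\perp$ has codimension 2. One of the following holds:
\begin{itemize}
\item[a)] $\xi$ has no zeros. After a conjugation $\xi$ is constant and
$m_0=(\alpha/2,\beta)$, with $\alpha+\beta j^2\ne0$ for all integers $j\ge1$.
\item[b)] $a_0\ne0$, the monodromy is hyperbolic, and $\xi=\psi_+\psi_-$ is a
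product of two real Floquet solutions. It has $2n>0$ zeros, all simple.
\item[c)] $a_0\ne0$, the monodromy is a Jordan block, and $\pm\xi=\psi^2$ for a
periodic or antiperiodic solution $\psi$. It has $n>0$ zeros, all double.
\end{itemize}

2) If $m_0$ is exceptional, then $\s\cong sl_2(\R)$,
$\hs\cong sl_2(\R)\oplus\R z$ as Lie algebras, and $\im P=\hs^\perp$.

3) Let $m_0$ be singular and let $U$ be the interior of the zero set of $u_0$.
Then all elements of $\s$ vanish outside $U$, and $C_c^\infty(U)\subset\s$.

In particular, $\s$ has a nonzero centre only if $m_0$ is regular.
\end{prop}

\begin{proof}
For $a_0\neq0$ the solutions of $J_0\eta=0$ on the line are the quadratic forms
in the solutions of Hill's equation. If $M=\pm1$, all of them are periodic and
they form $sl_2(\R)$, whose central extensions split. Otherwise the periodic
ones are the multiples of the product of the two Floquet solutions. These
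solutions are complex conjugate and without zeros in the elliptic case, real
with interlacing zeros in the hyperbolic case, and equal in the Jordan case.

For $a_0=0$ we use $\eta J_0\eta=(u_0\eta^2)'$. If $u_0$ has no zeros, this
gives $\s=\R|u_0|^{-1/2}$. If it has a zero, then $u_0\eta^2=0$ for
$\eta\in\s$, which gives 3). A field commuting with $C_c^\infty(U)$ vanishes on
$U$, so in this case the centre is zero.

At regular and exceptional points $J_0$ is elliptic and skew-symmetric. Hence
$\im J_0=\s^\perp$ and $\im P=\hs^\perp$. Finally, a field without zeros is
conjugate to a constant one, and then $J_0\xi=0$ says that $u_0$ is constant.
The kernel of $J_0=(\alpha-\beta\partial_x^2)\partial_x$ is one-dimensional
exactly under the condition in a).
\end{proof}

In case a) we put $n=0$.

\begin{lem}\label{lem:range}
Let $m_0$ be regular and $\s=\R\xi$. The operator $\ad^*_\xi$ on $\g^*$ is
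Fredholm of index $-2n$. If $n>0$, its image has codimension $2n+1$.
\end{lem}

\begin{proof}
For $n=0$ the operator is conjugate to a multiple of $(u,a)\mapsto(u',0)$. Let
$n>0$. Then $a_0\ne0$, so $\g^*=\R m_0\oplus\{a=0\}$. The operator kills $m_0$
and acts on the second summand by $u\mapsto f=\xi u'+2\xi'u$. This equation is
equivalent to $(\xi^2u)'=\xi f$. Since $\xi$ has a zero, $f=0$ implies $u=0$.

A given $f$ lies in the image exactly when $\xi f$ has a periodic primitive
divisible by $\xi^2$. In case b) this means that the integral of $\xi f$
vanishes on each of the $2n$ arcs between the zeros. In case c) it means that
the integral vanishes on each of the $n$ arcs, and that $f$ vanishes at each of
the $n$ zeros. In both cases there are $2n$ independent conditions. Together
with $a=0$ they give codimension $2n+1$, while the kernel is $\R m_0$.
\end{proof}

\section{Lenard chains and the classification of Hamiltonians}\label{sec:lenard}

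For $\eta\in\g$ define two derivations of the algebra of polynomials:
$$(\rho_\eta f)(m)=df(m)(\ad^*_\eta m),\qquad
(\sigma_\eta f)(m)=df(m)(P\eta).$$
The first preserves the degree and the second lowers it by one. Both kill $a$,
and $\sigma_\eta=0$ for $\eta\in\hs$. The map $\eta\mapsto\rho_\eta$ is a
representation of $\g$. So is $\eta\mapsto\rho_\eta+\lambda\sigma_\eta$, which
is its translate by $\lambda m_0$. Therefore
\begin{equation}\label{eq:comm}
[\sigma_\eta,\sigma_\zeta]=0,\qquad
[\rho_\eta,\sigma_\zeta]+[\sigma_\eta,\rho_\zeta]=\sigma_{[\eta,\zeta]} .
\end{equation}
Pairing \eqref{eq:biham} with $\eta$ turns it into the \emph{Lenard relation}
\begin{equation}\label{eq:lenard}
\rho_\eta H+\sigma_\eta F=0\quad\text{for all }\eta\in\g .
\end{equation}
This relation makes sense for arbitrary polynomials. It says that
$J_m(\delta H/\delta u)=-J_0(\delta F/\delta u)$ as distributions.

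The series $I$ satisfies
\begin{equation}\label{eq:I}
(\rho_\eta+\sigma_\eta)I=0\quad\text{for all }\eta\in\g .
\end{equation}
For $a_0\ne0$ this is the invariance of $\tr M$, and for $a_0=0$ it holds by
definition. The $h_j$ are polynomial Hamiltonians. For $a_0\ne0$ this follows
from \eqref{eq:I} by induction on $j$, because $J_0$ is elliptic.

For $a_0\neq0$ let $S(\cdot,y)$ be the solution of $2a_0\psi''=u_0\psi$ with
$\psi(y)=0$ and $\psi'(y)=1$. Note that $S(x,y)=-S(y,x)$. Iterating the
variation of constants formula and taking the trace, we get
\begin{equation}\label{eq:dyson}
\begin{split}
h_j(u,0)&=(2a_0)^{-j}\int_{0<x_1<\dots<x_j<2\pi}
K_j\;u(x_1)\cdots u(x_j)\,dx_1\cdots dx_j,\\
K_j&=S(x_1+2\pi,x_j)\,S(x_j,x_{j-1})\cdots S(x_2,x_1).
\end{split}
\end{equation}

We first identify the possible initial terms of a Lenard chain.

\begin{lem}\label{lem:lowest}
Let $f$ be a homogeneous polynomial Hamiltonian of degree $d$. Suppose that
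$\sigma_\eta f=0$ for all $\eta\in\g$ and $\rho_\eta f=0$ for all $\eta\in\hs$.
Then $f$ is a linear combination of the lowest terms of those series $a^rI^s$
which start in degree $d$.
\end{lem}

\begin{proof}
Suppose that $m_0$ is not singular. Then $f$ is constant along
$\im P=\hs^\perp$, so it is an invariant polynomial on the finite-dimensional
space $\hs^*$. At a regular point this makes $f$ a polynomial in $a$ and
$\mu=\int u\xi\,dx$. At an exceptional point it makes $f$ a polynomial in $a$
and the quadratic Casimir function $C$ of $sl_2(\R)$. By \eqref{eq:I} the
lowest term of $I$ satisfies the hypotheses of the lemma. It is enough to show
that this term equals $c\mu+c'a$, respectively $cC+c'a^2$, with $c\ne0$.

This is clear if $a_0=0$, so let $a_0\ne0$. The kernel $K_1=S(x+2\pi,x)$
vanishes at $x$ exactly when $S(\cdot,x)$ is an eigenvector of the monodromy.
If this happens for all $x$, there are infinitely many eigenlines and $M=\pm1$.
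Thus $h_1(u,0)\not\equiv0$ at a regular point. At an exceptional point $h_1=0$,
because $\pm1$ are critical points of the trace on $SL_2(\R)$. There
$K_2=\mp S(x_2,x_1)^2$, and so $h_2(u,0)\not\equiv0$.

Now let $m_0$ be singular. The first hypothesis says that
$\delta f/\delta u\in\s$ at every point. Hence $\delta f/\delta u$ vanishes
outside $U$. Write $f=\sum_k a^{d-k}f_k(u)$ with $f_k$ of degree $k$. Each
$\delta f_k/\delta u$ is then smooth and vanishes outside $U$. Take the largest
$k$ with $f_k\ne0$, and suppose that $k\ge1$. The coefficient of $a^{d-k}$ in
$\rho_\eta f=0$ shows that $f_k$, as a function on the hyperplane $a=0$, is
invariant under all $\eta\in C_c^\infty(U)$. By Lemma \ref{lem:unique} its
Schwartz kernel vanishes where $x_1\in U$. Thus $\delta f_k/\delta u$ vanishes
on $U$ as well, and $f_k=0$. This contradiction shows that $f$ is a multiple of
$a^d$.
\end{proof}

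\begin{proof}[Proof of Theorem \ref{thm:main}]
The derivations $\rho_\eta+\sigma_\eta$ kill $a^rI^s$. Hence consecutive
components of this series satisfy \eqref{eq:lenard}, and each component is
bihamiltonian.

For the converse we may assume that $H=H_d$ and $F=H_{d+1}$ are homogeneous of
degrees $d\ge1$ and $d+1$. We first extend this pair downwards to a chain of
homogeneous polynomials with
\begin{equation}\label{eq:chain}
\rho_\eta H_j+\sigma_\eta H_{j+1}=0,\qquad 0\le j\le d,\quad \deg H_j=j .
\end{equation}
Suppose that \eqref{eq:chain} is known for some $j\ge1$, and put
$c(\eta)=\sigma_\eta H_j$. By \eqref{eq:comm},
$$\rho_\eta c(\zeta)-\rho_\zeta c(\eta)-c([\eta,\zeta])
=\sigma_\zeta\rho_\eta H_j-\sigma_\eta\rho_\zeta H_j
=[\sigma_\eta,\sigma_\zeta]H_{j+1}=0 .$$
Theorem \ref{thm:vanish} provides a polynomial $H_{j-1}$ with
$c(\eta)=-\rho_\eta H_{j-1}$, as required. The last term $H_0$ is a constant,
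which we take to be zero.

All the $H_j$ are polynomial Hamiltonians. Indeed, if $\delta H_j/\delta u$ is
smooth, then so is $J_m(\delta H_{j-1}/\delta u)$. For $a\ne0$ the operator
$J_m$ is elliptic, so $\delta H_{j-1}/\delta u$ is smooth. This distribution
depends polynomially on $a$, and by interpolation it is smooth for $a=0$ too.

Let $i\le d$ be the least index with $H_i\ne0$. By \eqref{eq:chain} we have
$\sigma_\eta H_i=0$ for all $\eta$, and $\rho_\eta H_i=0$ for $\eta\in\hs$.
Lemma \ref{lem:lowest} gives a linear combination of the series $a^rI^s$ whose
lowest term is $H_i$. Subtract its components from $H_i,\dots,H_{d+1}$. This
preserves \eqref{eq:chain} and increases $i$. After at most $d$ such steps
$H_d$ becomes zero, which proves the theorem.
\end{proof}

\begin{prop}\label{prop:indep}
All polynomial Hamiltonians that are bihamiltonian at $m_0$ commute for both
brackets. The functions $a,h_1,h_2,\dots$ are functionally independent at a
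regular point, and so are $a,h_2,h_3,\dots$ at an exceptional point.
\end{prop}

\begin{proof}
The terms of a Lenard chain commute for both brackets
\cite[Theorem 6.3]{km}, and $a$ is a Casimir function of both. So the first
claim follows from Theorem \ref{thm:main}.

It is enough to prove the independence of the $h_j$ on the hyperplane $a=0$. If
$a_0=0$, they restrict to nonzero multiples of $\int u^jdx$. If $a_0\ne0$,
choose points $x_1<\dots<x_N$ close together in $(0,2\pi)$. In the regular case
choose them near a point where $K_1\neq0$. Then $K_j(x_1,\dots,x_j)\ne0$ for
all the indices $j\le N$ in question.

Put $u=\sum_i p_i\phi_i$, where $\phi_i$ is a bump of integral one
concentrating at $x_i$. The kernel $K_j$ vanishes when two neighbouring
arguments coincide. Hence \eqref{eq:dyson} converges, coefficient by
coefficient, to a polynomial of degree at most one in each $p_i$. Its
lexicographically leading monomial is $p_1\cdots p_j$. Polynomials with these
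leading monomials are algebraically independent, so their Jacobian matrix has
full rank at some point. The rank stays full for sufficiently narrow bumps.
\end{proof}

At a regular point it follows that $a^d$ and the degree $d$ components of
$a^rI^s$ with $s\ge1$, $r+s\le d$ are linearly independent. This gives the
dimension $1+d(d+1)/2$ stated above. The case $d=2$ reads as follows.

\begin{cor}\label{cor:quad}
At a regular point, $H=\frac12\la m,Bm\ra$ is bihamiltonian if and only if
\begin{equation}\label{eq:sect}
PB=\ad^*_\xi\quad\text{for some }\xi\in\s .
\end{equation}
Every $\xi\in\s$ occurs, and it determines $H$ up to a quadratic form on the
plane $\hs^*$. The Hamiltonian is nontrivial exactly when $\xi\ne0$. At
exceptional and singular points all quadratic bihamiltonian Hamiltonians have
finite rank.
\end{cor}

\begin{proof}
At a regular point the list consists of $h_2$, $h_1^2$, $ah_1$ and $a^2$. The
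last three span the quadratic forms on $\hs^*$, which are exactly the forms
with $PB=0$. By \eqref{eq:I} we have $P\,dh_2(m)=-\ad^*_{dh_1}m$, and
$\delta h_1/\delta u$ spans $\s$. For $\xi\ne0$ the operator $\ad^*_\xi$ has
infinite rank. At the other points the list reduces to $C$ and $a^2$, or to
$a^2$ alone.
\end{proof}

\section{The Euler equations on the group and its quotients}\label{sec:euler}

The energy of a homogeneous space is defined only on $L$, so Theorem
\ref{thm:main} does not apply to it directly. We derive \eqref{eq:sect} by
another route, using the theorem of Takens \cite{ta} that every derivation of
the Lie algebra of smooth vector fields on a manifold is inner.

\begin{prop}\label{prop:deriv}
Let $\kk\subset\hs$ be finite-dimensional, let $B:L\to\g$ be symmetric, and put
$X(m)=-\ad^*_{Bm}m$. Suppose that the derivative $X'(m)$ satisfies
\begin{equation}\label{eq:sym}
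\la X'(m)P\eta,\zeta\ra=\la X'(m)P\zeta,\eta\ra,
\qquad m\in L,\quad \eta,\zeta\in\g .
\end{equation}
Then $PB=\ad^*_\xi$ on $L$ for some $\xi$ in the centre of $\s$.
\end{prop}

\begin{proof}
Since $\im P\subset L$, the operator $D=BP:\g\to\g$ is defined. We have
$$\la X'(m)P\eta,\zeta\ra=-\la m,[D\eta,\zeta]\ra-\la m_0,[\eta,[Bm,\zeta]]\ra .$$
Antisymmetrize in $\eta,\zeta$, and use the Jacobi identity together with
$$\la m_0,[Bm,[\eta,\zeta]]\ra=-\la P[\eta,\zeta],Bm\ra=-\la m,D[\eta,\zeta]\ra .$$
Then \eqref{eq:sym} becomes $\la m,c(\eta,\zeta)\ra=0$ for all $m\in L$, where
$$c(\eta,\zeta)=D[\eta,\zeta]-[D\eta,\zeta]-[\eta,D\zeta].$$
Thus $c$ takes values in $\kk$.

Being a coboundary, $c$ satisfies
$\sum_{\rm cyc}\big([\eta,c(\zeta,\theta)]-c([\eta,\zeta],\theta)\big)=0$. For
fixed $\zeta,\theta$ the element $[\eta,c(\zeta,\theta)]$ therefore stays in
the finite-dimensional space $\kk+[\zeta,\kk]+[\theta,\kk]$ as $\eta$ varies.
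Bracketing with a nonzero vector field has infinite rank, so $c(\zeta,\theta)$
is a multiple of $z$. As $Dz=0$, the operator $D$ induces a derivation of
$\g/\R z$. By Takens' theorem,
$$D\eta=-[\xi,\eta]+\ell(\eta)z$$
for a vector field $\xi$ and a linear functional $\ell$. Now
$c(\eta,\zeta)=\ell([\eta,\zeta])z$. Since $[\g,\g]=\g$, we get
$\ell(\eta)z\in\kk$ for all $\eta$. Hence, for $m\in L$,
$$\la PBm,\eta\ra=-\la P\eta,Bm\ra=-\la m,D\eta\ra=\la m,[\xi,\eta]\ra ,$$
which is the required identity.

The operator $D$ vanishes on $\hs$, so the vector field $\xi$ commutes with
$\s$. Finally, $\la P\zeta,BP\eta\ra=-\la m_0,[\zeta,[\xi,\eta]]\ra$ is
symmetric in $\eta,\zeta$. By the Jacobi identity this gives
$\la P\xi,[\eta,\zeta]\ra=0$, and so $\xi\in\s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:metric}]
Assume \eqref{eq:bihom} and take the quadratic Taylor terms at the origin.
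Adding the linear part of $\kappa$ to $B$ gives another right inverse of $A$,
which we again call $B$. Then $X=P\,dF$ with $F$ cubic. Any right inverse of
$A$ is symmetric. Condition \eqref{eq:sym} holds because both of its sides
equal $-d^2F(m)(P\eta,P\zeta)$.

Let $\xi$ be given by Proposition \ref{prop:deriv}. Since $\g=BL\oplus\kk$ and
$P\kk=0$, we have
$$\im P=PB(L)=\ad^*_\xi(L).$$
As $m_0\ne0$, this forces $\xi\ne0$. By Proposition \ref{prop:stab} the point
$m_0$ is regular and $\im P$ has codimension 2. Lemma \ref{lem:range} now shows
that $\xi$ has no zeros. After a conjugation and a rescaling of $m_0$ we may
assume that $\xi=1$ and $m_0=(\alpha/2,\beta)$, with $\alpha+\beta j^2\neq0$
for $j\ge1$. In particular $\kk\subset\hs=\R\partial_x\oplus\R z$.

Put $\Lambda=\alpha-\beta\partial_x^2$, and let $A(v,b)=(u,a)$. Applying $P$ to
$B(u,a)\equiv(v,b)\bmod\kk$ gives $u'=\Lambda v'$. Thus the symmetric operator
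$(v,b)\mapsto A(v,b)-(\Lambda v,0)$ takes values in the plane of constant
pairs. By symmetry it vanishes when $\int v\,dx=b=0$. This proves
\eqref{eq:normal}.

Conversely, let $A$ be given by \eqref{eq:normal}. It acts as the invertible
operator $\Lambda$ on functions of mean zero, and it maps constant pairs to
constant pairs. The point $m_0=(\alpha/2,\beta)$ is regular, and
$\kk\subset\hs$. Write $u^\circ$ for $u$ minus its mean. The energy on $L$ is
the restriction of a Hamiltonian
\begin{equation}\label{eq:const}
H(u,a)=\frac12\int u^\circ\Lambda^{-1}u^\circ\,dx
+\tilde q\Big(\int u\,dx,\ a\Big)
\end{equation}
on $\g^*$, where $\tilde q$ is a quadratic form. This $H$ satisfies
\eqref{eq:sect} with $\xi=1$. So \eqref{eq:biham} holds with $F$ a combination
of components of the series $a^rI^s$. By \eqref{eq:I} such an $F$ is
$\hs$-invariant, and it descends to the quotient. Restricting to $L$ we obtain
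\eqref{eq:bihom}.
\end{proof}

The second bracket need not be assumed constant.

\begin{cor}
Let $\kk=0$. Let $\Pi(m):\g\to\g^*$ be a smooth Poisson structure that is
compatible with the Lie--Poisson structure and has $\Pi(0)\ne0$. If the Euler
field $X$ of $A$ preserves $\Pi$, then $A$ is conjugate to \eqref{eq:normal}.
\end{cor}

\begin{proof}
Evaluate the compatibility condition on three linear functions at $m=0$. It
says that $\Pi(0)$ is a continuous 2-cocycle on $\g$. The continuous cohomology
$H^2(\g,\R)$ is zero by the Gelfand--Fuchs theorem \cite{fu}. Hence
$\Pi(0)\eta=\ad^*_\eta m_0$ for some $m_0=(u_0,a_0)\ne0$. The distribution
$u_0$ is smooth because $\Pi(0)\partial_x=(u_0',0)$. The terms of first order
in $m$ in the equation $L_X\Pi=0$ give \eqref{eq:sym}, and this is all that the
preceding proof used.
\end{proof}

\section{The winding number and the sign of the energy}\label{sec:wind}

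Let $m_0$ be regular, and let $H=\frac12\la m,Bm\ra$ satisfy \eqref{eq:sect}
with $\xi\ne0$. Transposing \eqref{eq:sect} gives $BP\eta=-[\xi,\eta]$. The
restriction of $H$ to $\hs^\perp=\im P$ is therefore described by
\begin{equation}\label{eq:Q}
Q(v):=2H(Pv)=\int J_0v\,(\xi v'-\xi'v)\,dx .
\end{equation}
If $a_0\ne0$, we rescale $m_0$ so that $a_0=1$. In the Jordan case we also
choose the sign of $H$ so that $\xi=\psi^2$.

The Jordan case with $n>0$ has one more invariant. At a zero $x_j$ of $\psi$ we
have $\psi''(x_j)=0$. Hence $1/\xi-c_j(x-x_j)^{-2}$ is smooth near $x_j$, where
$c_j=\psi'(x_j)^{-2}>0$. For a function $f$ with poles of order at most two at
the $x_j$, let $\fp f\,dx$ be Hadamard's finite part. This is the constant
term, as $\epsilon\to0$, of the integral over the complement of the
$\epsilon$-neighbourhoods of the poles. It vanishes on derivatives of periodic
functions with at most simple poles. Put
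$$\tau=\fp\frac{dx}{\xi}.$$
Let $y$ be a primitive of $1/\xi$ on the line such that $y+c_j/(x-x_j)$ is
smooth near each zero. Then $y(x+2\pi)=y(x)+\tau$, and $\psi y$ is a second
smooth solution of Hill's equation. Since $M\ne\pm1$, we have $\tau\ne0$.

\begin{thm}\label{thm:index}
Let $n>0$. In the hyperbolic case the positive and negative indices of $H$ on
$\hs^\perp$ are both infinite. In the Jordan case $H$ is nondegenerate on
$\hs^\perp$, with negative index $n$ if $\tau>0$ and $n-1$ if $\tau<0$. In
neither case is $H$ semidefinite on $\g^*$.
\end{thm}

\begin{proof}
Let $v$ be supported in an arc of small length $\epsilon$. Integration by parts
in \eqref{eq:Q} and the Poincar\'e inequality give
$$Q(v)=\int\xi\,(v'')^2dx+O(\epsilon)\int(v'')^2dx .$$
In the hyperbolic case $\xi$ takes both signs, and the assertions follow.

In the Jordan case put
$$p=v'-\frac{\xi'}{\xi}\,v,\qquad g=\xi v''-\xi'v'+(\xi''-2u_0\xi)v .$$
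From $J_0\xi=0$ we get $g'=-\xi J_0v$. From $\xi=\psi^2$ we get
$(\xi')^2=2\xi\xi''-2u_0\xi^2$, and hence $\xi p'=g$. Therefore
$$Q(v)=-\int g'p\,dx=\fp\frac{g^2}{\xi}\,dx,\qquad \fp\frac g\xi\,dx=0 .$$

Consider the space $\mathcal G=\{g\in C^\infty(S^1): g'\in\xi\,C^\infty(S^1)\}$
with the form $(g,\tilde g)=\fp g\tilde g\,\xi^{-1}dx$. Since $(1,1)=\tau\ne0$,
we have $\mathcal G=\R1\oplus1^\perp$. The map $g\mapsto(-g'/\xi,0)$ sends
$\mathcal G$ onto $\hs^\perp$, and its kernel is $\R1$. By the formulas above,
it identifies the form on $1^\perp$ with $2H$ on $\hs^\perp$.

The form on $\mathcal G$ is nondegenerate, as one sees by testing against
functions supported away from the zeros. It is positive definite on the
subspace $g(x_1)=\dots=g(x_n)=0$, which has codimension $n$. Now take a cutoff
$0\le\theta\le1$ supported in $[-1,1]$ and equal to 1 near 0. For small
$\epsilon$ the $n$ functions $g_j=\theta((x-x_j)/\epsilon)$ lie in
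$\mathcal G$, have disjoint supports, and satisfy
$$(g_j,g_j)\le-2c_j/\epsilon+O(\epsilon)<0 .$$
So the negative index of $\mathcal G$ is exactly $n$. Removing the line $\R1$
gives the stated index on $\hs^\perp$.

It remains to consider $H$ on all of $\g^*$. The function $y$ maps an open arc
between consecutive zeros onto $\R$. For $v=\xi f(y)$ with
$f\in C_c^\infty(\R)$ we have $p=f_y$, $g=f_{yy}$ and
$Q(v)=\int_\R f_{yy}^2\,dy$. Fix $m_1=(u_1,0)$ with $u_1$ compactly supported
in this arc and $\int u_1\xi\,dx=1$. For $f=y\,\theta(y/R)$ and large $R$,
$$\la Pv,BPv\ra=O(1/R),\qquad \la m_1,BPv\ra=\int u_1\xi f_y\,dx=1 .$$
A semidefinite form would violate the Cauchy--Schwarz inequality here.
\end{proof}

\begin{lem}\label{lem:lambda}
Let $a_0=1$. At an exceptional point $\lambda_1\le0$. At a regular point with
$n>0$ also $\lambda_1\le0$, with equality exactly in the Jordan case with $n=1$
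and $\tau<0$. If $m_0$ is conjugate to $(\alpha/2,1)$, then $\lambda_1$ has the
sign of $1+\alpha$.
\end{lem}

\begin{proof}
The sign of $\lambda_1$ is determined by the form
$\mathcal E(\varphi)=\int_0^{2\pi}(2\varphi_x^2+u_0\varphi^2)\,dx$ on $H^1$
functions with $\varphi(2\pi)=-\varphi(0)$. This form is invariant under
conjugation if $\varphi$ transforms as a density of weight $-1/2$. For
$u_0=\alpha/2$ we have $\lambda_1=(1+\alpha)/2$, which proves the last claim.

In the first two cases some real Floquet solution $\psi$ has a zero, say at
$0$. Then $\psi(2\pi)=0$ and $\mathcal E(\psi)=0$, so $\lambda_1\le0$. Suppose
that $m_0$ is regular and $\lambda_1=0$. Then $\psi$ is a minimizer, hence an
antiperiodic solution, and the monodromy is a Jordan block. If $\psi$ had a
zero inside $(0,2\pi)$, cutting it off there would give a minimizer that is not
a solution. So $n=1$.

Now consider the Jordan case with $n=1$. Then $\psi$ is the Dirichlet ground
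state on $[0,2\pi]$, so $\mathcal E\ge0$ on functions vanishing at the ends.
The second solution $\chi=\psi y$ satisfies
$$\chi(x+2\pi)=-\chi(x)-\tau\psi(x),\qquad \chi(0)\psi'(0)=-1 .$$
It belongs to the domain of $\mathcal E$ and spans an $\mathcal E$-orthogonal
complement to the functions vanishing at the ends. Finally,
$\mathcal E(\chi)=2\chi\chi'\big|_0^{2\pi}=-2\tau$. Thus $\mathcal E\ge0$
exactly when $\tau<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
The first assertion is contained in Corollary \ref{cor:quad}. If $n=0$, then up
to conjugation and a factor $H$ is given by \eqref{eq:const}, with $\tilde q$
arbitrary. It is definite on $\hs^\perp$ exactly when the numbers
$\alpha+\beta j^2$, $j\ge1$, have the same sign. In that case it is definite on
$\g^*$ for a suitable $\tilde q$. For $\beta=0$ the condition always holds. For
$\beta=1$ it reads $\alpha>-1$, and the value $\alpha=-1$ is excluded by
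regularity. Together with Theorem \ref{thm:index} and Lemma \ref{lem:lambda}
this proves 1) and 2).

The operator $P$ is Fredholm of index zero. By \eqref{eq:sect} and Lemma
\ref{lem:range}, $B$ is Fredholm of index $-2n$.

Suppose that $H$ is also bihamiltonian at $m_1=(u_1,a_1)\neq0$, with operators
$P_1$, $J_1$ and field $\xi_1$. Computing $P_1BP$ in two ways gives the
identity of differential operators
\begin{equation}\label{eq:two}
J_1\circ(\xi\partial_x-\xi')=(\xi_1\partial_x+2\xi_1')\circ J_0 .
\end{equation}
It is linear in $(m_1,\xi_1)$, and it is satisfied by $(m_0,\xi)$. Its terms of
order four give $a_1\xi=a_0\xi_1$.

If $a_0\ne0$, subtract a multiple of $(m_0,\xi)$ to make $a_1=0$ and $\xi_1=0$.
The terms of order two in \eqref{eq:two} then give $u_1\xi=0$, so $u_1=0$. If
$a_0=0$, then $a_1=0$, and we may take $u_0$ and $\xi$ constant. The terms of
order two give $u_1\xi=u_0\xi_1$. Since $u_1\xi_1^2$ is constant, so is $u_1$.
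In both cases the original $m_1$ is proportional to $m_0$.
\end{proof}

The uniqueness of $m_0$ is an analogue of Konyaev's theorem for simple complex
Lie algebras \cite{kon}. Note also that a positive definite Hamiltonian
\eqref{eq:const} has invertible $B$. So the freezing points in part 1) are
exactly those which come from Riemannian metrics on the Virasoro group.

\begin{ex}
a) (Jordan blocks.) For $\epsilon>-1$, $\epsilon\ne0$, put
$$\psi=\frac{\sin(nx/2)}{\sqrt{1+\epsilon\sin^2(nx/2)}},\qquad
m_0=(2\psi''/\psi,\ 1),\qquad \xi=\psi^2 .$$
The potential is smooth because $\psi$ is odd about each of its zeros. Here
$\tau=2\pi\epsilon$. For $n=1$ and $\epsilon<0$ the energy is positive definite
on $\hs^\perp$, as it is for the HS equation. However, the orbit of $m_0$
contains no constant potential, and no bihamiltonian quadratic extension of
this energy to $\g^*$ is positive. A Jordan block orbit with $n=1$ is similarly
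distinguished in the problem of bounding $\int u\,dx$ from below on an orbit,
see \cite[Section 4]{bfp}.

b) (Hyperbolic orbits.) For $0<|\epsilon|<1$ put
$$\xi=\frac{\sin nx}{1+\epsilon\sin nx},\qquad
m_0=\Big(\frac{n^2-(\xi')^2+2\xi\xi''}{2\xi^2},\ 1\Big).$$
The numerator vanishes at the zeros of $\xi$ and has derivative $2\xi\xi'''$,
so the potential is smooth. The equation $\psi'/\psi=(\xi'+n)/(2\xi)$ defines a
Floquet solution with multiplier $\pm e^{\pi n\epsilon}$.
\end{ex}

\begin{rem}
In terms of the vector part $v$ of $Bm$, each of these systems reads
$$u_t=-J_mv,\qquad J_0v=J_m\xi .$$
The quantity $\Delta=(\xi')^2-2\xi\xi''+2u_0\xi^2$ is constant. On an arc
between zeros of $\xi$ put $dy=dx/\xi$, $w=v/\xi$ and
$\hat u=u\xi^2-a(\xi\xi''-\frac12(\xi')^2)$. The second equation integrates to
$\hat u=\Delta w-w_{yy}+\gamma$, with $\gamma$ independent of $y$. On each arc
we thus see the momentum of CH (for $\Delta>0$) or of HS (for $\Delta=0$) on
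the line.

The global picture is different. The index $-2n$ is invariant under
conjugation, so systems with different $n$ are inequivalent, and those with
$n>0$ have no inertia operator in the sense of Definition \ref{def:euler}. By
Proposition \ref{prop:indep} all of them have infinitely many independent
commuting integrals. We do not study their Cauchy problem here.
\end{rem}

\section{Appendix: Vanishing of the first cohomology}

\begin{thm}\label{thm:vanish}
Let $c$ be a linear map from $\g$ to the homogeneous polynomials of degree
$k\ge0$ on $\g^*$. Suppose that $c(\eta)(m)$ is continuous in $(\eta,m)$ and
that $c([\eta,\zeta])=\rho_\eta c(\zeta)-\rho_\zeta c(\eta)$. Then
$c(\eta)=\rho_\eta f$ for a homogeneous polynomial $f$ of degree $k$.
\end{thm}

The proof uses the Gelfand--Fuchs method of stratifying by diagonals and
counting weights of the dilation field \cite{fu}. Cohomology with coefficients
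in tensor fields of several variables has been studied in the formal and
holomorphic settings, see \cite{fu,kaw}. We give a direct proof of the version
for distributions that is needed here.

\medskip
{\it A. Invariant distributions.}
Let $k\ge1$ and $\TT^k=(S^1)^k$. By the kernel theorem, a homogeneous
polynomial of degree $k$ on the hyperplane $a=0$ has the form
$\la G,u^{\otimes k}\ra$ for a unique symmetric distribution $G$ on $\TT^k$. In
these terms $\rho_\eta$ acts as $-\LL_\eta$, where
$$\LL_\eta G=\sum_{i=1}^k\big(\eta(x_i)\partial_{x_i}G-\eta'(x_i)G\big).$$

For $x\in\TT^k$ let $j(x)$ be the number of coordinates equal to $x_1$. Fix a
point with $j(x)=j$. After a rotation and a renumbering of $x_2,\dots,x_k$, it
has $x_1=\dots=x_j=0$. Near it we use the coordinates
$$t=x_1,\qquad y=(x_2-x_1,\dots,x_j-x_1),\qquad w=(x_{j+1},\dots,x_k).$$
Take a small neighbourhood $N=\{|t|<\epsilon/2,\ |y|<\epsilon/2,\ w\in N'\}$,
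where all coordinates of the points of $N'$ lie outside
$[-2\epsilon,2\epsilon]$. Put $Z=N\cap\{y=0\}$ and $V=(-\epsilon,\epsilon)$. On
$N\setminus Z$ we have $j(\cdot)<j$.

Let $\chi\in C_c^\infty(-2\epsilon,2\epsilon)$ equal 1 on $V$, and put
$e_p=\chi(x)x^p$. On $N$,
$$\LL_{e_0}=\partial_t,\qquad \LL_{e_1}=t\partial_t+\Theta,\qquad
\Theta=y\cdot\partial_y-j .$$
A distribution supported in $Z$ is locally a finite sum of terms
$G_\nu(t,w)\,\partial^\nu\delta(y)$. The operator $\Theta$ multiplies such a
term by $-(2j-1+|\nu|)<0$. Consequently,
\begin{equation}\label{eq:inj}
\Theta-p\ \text{ is injective on distributions supported in $Z$, for every }
p\ge0 .
\end{equation}
This includes the case $j=1$, where $Z=N$ and $\Theta=-1$.

\begin{lem}\label{lem:unique}
Let $W\subset S^1$ and $O\subset W\times\TT^{k-1}$ be open. If
$G\in\mathcal D'(O)$ and $\LL_\eta G=0$ for all $\eta\in C_c^\infty(W)$, then
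$G=0$.
\end{lem}

\begin{proof}
Otherwise choose a point of the support of $G$ at which $j(x)$ is minimal. Take
$N\subset O$ as above, with $(-2\epsilon,2\epsilon)\subset W$. On $N$ the
distribution $G$ is supported in $Z$, and
$\Theta G=(\LL_{e_1}-t\LL_{e_0})G=0$. By \eqref{eq:inj} it vanishes on $N$, a
contradiction.
\end{proof}

{\it B. Cocycles.}

\begin{lem}\label{lem:exist}
Let $c:C^\infty(S^1)\to\mathcal D'(\TT^k)$ be linear and weakly continuous,
with
\begin{equation}\label{eq:cocycle}
c(\eta\zeta'-\eta'\zeta)=\LL_\eta c(\zeta)-\LL_\zeta c(\eta).
\end{equation}
Then there is a unique distribution $G$ with $c(\eta)=\LL_\eta G$ for all
$\eta$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:unique}, solutions on open subsets are unique, so they glue.
We argue by induction on $j$. Assume that $G$ has been found on the open set
$\{j(x)<j\}$, which is empty for $j=1$. It is enough to find a solution on the
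neighbourhood $N$ of a point with $j(x)=j$.

{\it Step 1: extension across $Z$.} Put $f=c(e_1)-t\,c(e_0)\in\mathcal D'(N)$.
On $N\setminus Z$ we have $\Theta G=f$. We claim that $G$ has an extension
$\tilde G\in\mathcal D'(N)$ with $\Theta\tilde G=f$. For $j=1$ take
$\tilde G=-f$.

Let $j>1$. The transpose of $\Theta$ is $-E$, where $E=y\cdot\partial_y+2j-1$.
For a test function $\varphi$ on $N$, the unique smooth solution of
$E\Phi=\varphi$ is
$$\Phi(t,y,w)=\int_0^1s^{2j-2}\varphi(t,sy,w)\,ds .$$
Take a cutoff $\theta(y)$ with compact support in $|y|<\epsilon/2$, equal to 1
near $y=0$. Then $\theta\Phi$ is a test function on $N$, and
$\varphi-E(\theta\Phi)$ is a test function on $N\setminus Z$. Define
$$\la\tilde G,\varphi\ra=-\la f,\theta\Phi\ra+\la G,\varphi-E(\theta\Phi)\ra .$$
If $\varphi$ vanishes near $Z$, then so does $\Phi$, and the right side equals
$\la G,\varphi\ra$. If $\varphi=E\Psi$ for a test function $\Psi$, then
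$\Phi=\Psi$, and the right side equals
$-\la f,\theta\Psi\ra-\la f,(1-\theta)\Psi\ra=-\la f,\Psi\ra$. This proves the
claim.

{\it Step 2: locality.} Put $\tilde c(\eta)=c(\eta)|_N-\LL_\eta\tilde G$. This
map satisfies \eqref{eq:cocycle}, and its values are supported in $Z$. If
$\eta$ vanishes on $V$, then \eqref{eq:cocycle} gives
\begin{equation}\label{eq:local}
\LL_\zeta\tilde c(\eta)=\LL_\eta\tilde c(\zeta)\quad\text{for all }
\zeta\in C_c^\infty(V).
\end{equation}
If moreover $\eta$ is supported in $(-2\epsilon,2\epsilon)$, then $\LL_\eta=0$
on $N$, and Lemma \ref{lem:unique} gives $\tilde c(\eta)=0$. So for $\eta$
supported in $(-2\epsilon,2\epsilon)$ the value $\tilde c(\eta)$ depends only
on $\eta|_V$. In particular, the distributions $c_p=\tilde c(e_p)$ satisfy
$$(q-p)\,c_{p+q-1}=\LL_{e_p}c_q-\LL_{e_q}c_p,\qquad 0\le p<q .$$

{\it Step 3: vanishing of $\tilde c$.} By Step 1, $c_1=tc_0$. The relation for
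the pair $(0,1)$ becomes $c_0=c_0-\Theta c_0$. By \eqref{eq:inj} we get
$c_0=c_1=0$. Let $q\ge2$ and suppose that $c_{q-1}=0$. The pair $(0,q)$ gives
$\partial_tc_q=0$, and then the pair $(1,q)$ gives $(\Theta-q+1)c_q=0$. Hence
$c_q=0$, again by \eqref{eq:inj}.

Polynomials are dense in $C^\infty[-2\epsilon,2\epsilon]$, so
$\tilde c(\chi\eta)=0$ for every $\eta$. In particular the right side of
\eqref{eq:local} always vanishes. Lemma \ref{lem:unique} now gives
$\tilde c((1-\chi)\eta)=0$. Thus $\tilde c=0$, and $\tilde G$ is a solution on
$N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vanish}]
We use induction on $k$. For $k=0$ the map $c$ vanishes on $[\g,\g]=\g$. Let
$k\ge1$, and let $\bar c(\eta)$ be the kernel of the restriction of $c(\eta)$
to $a=0$. Since $z$ is central and $\rho_z=0$, the distribution $\bar c(z)$ is
invariant. It vanishes by Lemma \ref{lem:unique}. Therefore $\bar c$ satisfies
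\eqref{eq:cocycle}, and it is continuous by the kernel theorem.

Let $G$ be given by Lemma \ref{lem:exist}, and put
$f_0(u,a)=-\la G,u^{\otimes k}\ra$. Then $c(\eta)-\rho_\eta f_0$ vanishes for
$a=0$, so it equals $a\,c'(\eta)$ with $c'(\eta)$ of degree $k-1$. As
$\rho_\eta a=0$, the map $c'$ is again a continuous cocycle. By induction
$c'(\eta)=\rho_\eta f_1$, and we take $f=f_0+af_1$.
\end{proof}

\end{document}
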